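\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\Exp}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ind}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sR}{\mathsf R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\av}[1]{\langle #1\rangle}
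\newcommand{\tint}{{\textstyle\int}}
\newcommand{\df}{\coloneqq}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Many-server networks in a hidden environment]
{Optimal control of many-server networks\\ in a hidden Markov environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the second-order asymptotics of the optimal long-run average cost of a
multiclass multi-pool network with order $n$ servers, whose rates are driven by
a Markov chain that switches at rate $n^\alpha$. Costs are linear. The topology
and the load are arbitrary, subject to nondegeneracy conditions. If the
scheduler observes the chain, the correction to the fluid cost is given by a
Brownian control problem for every $\alpha>0$. If the chain is hidden, a
Brownian problem still gives the correction for $\alpha<2/3$ and for
$\alpha>3/2$, but diffusion scaling fails in between. For $2/3\le\alpha<1$ the
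correction has order $n^\alpha\log n$ and is determined by Kullback--Leibler
rates. For $1<\alpha<3/2$ it has order $n^{2-\alpha}$ and comes from reacting
to single events. In each regime we identify the constant and construct
asymptotically optimal policies.
\end{abstract}
\maketitle

\section{Introduction}

Markov modulation is a standard model for fluctuating rates in service systems.
For an infinite-server queue with arrival rate of order $n$ and a background
chain that switches at rate $n^\alpha$, the number of customers fluctuates on the
scale $n^{\max\{1/2,\,1-\alpha/2\}}$ \cite{ABMT}. Arapostathis, Das, Pang and
Zheng \cite{ADPZ} study the scheduling of one critically loaded pool of servers
on this scale, building on the diffusion control theory of \cite{HZ,AMR,ABP}.
The single-server problem is treated in \cite{BGL}. For several pools and no
modulation, asymptotic optimality is known for classes of tree networks
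\cite{Atar,AP}. Cycles can change the nature of the problem \cite{AMS}, and for
general topologies the Brownian control problem has been derived formally and
solved numerically \cite{AK}.

The policies of \cite{ADPZ} may depend on the state of the background chain. In
most applications that state is latent, and the scheduler sees only arrivals
and departures. This paper asks what the optimal cost is in that case, and
whether a diffusion control problem still describes it.

We answer these questions for parallel server networks with abandonment and
linear costs, for every $\alpha\notin\{1,3/2\}$. Let $\varrho$ be the optimal
fluid cost when the allocation of servers may depend on the environment, and let
$\varrho^\circ$ be the optimal fluid cost when it may not. With a hidden
environment, the optimal cost has the following expansion.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|cccc}
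 & $\alpha<\frac23$ & $\frac23\le\alpha<1$ & $1<\alpha<\frac32$ & $\alpha>\frac32$\\ \hline
first term & $n\varrho$ & $n\varrho$ & $n\varrho^\circ$ & $n\varrho^\circ$\\
order of second term & $n^{1-\alpha/2}$ & $n^\alpha\log n$ & $n^{2-\alpha}$ & $n^{1/2}$\\
origin & diffusion & detection delay & single events & diffusion
\end{tabular}
\end{center}
We identify the coefficient of the second term in all four regimes. We also
prove that an observed environment leads to a Brownian control problem for all
$\alpha>0$. These results allow cycles, nonbasic activities, a singular
covariance matrix, and any load. The two middle regimes appear to be new. In
particular, a critically loaded network can need safety staffing of order
$n^\alpha\log n$, which exceeds the scale of its fluctuations
(Example~\ref{X1}).

The thresholds have a simple explanation. For $\alpha<1$, a switch of the
environment takes time of order $n^{-1}\log n$ to detect, and order $n$ servers
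are misassigned during that time. The resulting cost $n^\alpha\log n$ overtakes
$n^{1-\alpha/2}$ at $\alpha=2/3$. For $\alpha>1$ the environment cannot be
tracked. However, each of the order $n$ events per unit time moves the posterior
by a fixed amount for a time $n^{-\alpha}$. Reassigning order $n$ servers
during those moments gains $n^{2-\alpha}$, which exceeds $n^{1/2}$ until
$\alpha=3/2$.

Filtering of a finite chain has been studied in both limits. Khasminskii and
Zeitouni \cite{KZ} obtained an error of order $\varepsilon\log(1/\varepsilon)$,
with a Kullback--Leibler constant, for switching rate $\varepsilon\to0$.
Chigansky \cite{Chi} treats the strong noise limit, and \cite{BL} treats optimal
tracking from point process observations. Our lower bound for
$2/3\le\alpha<1$ adapts the change of measure of Lai \cite{Lai}. The matching
policy combines a window-limited test \cite{Lai} with the choice of an
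experiment from a preliminary estimate, as in \cite{Chernoff,VFM}. In a network,
the action simultaneously determines the information, the cost and the flow
balance of every class. We separate these roles by linear programming duality
in the lower bounds, and by a pathwise tracking estimate in the upper bounds.
As in \cite{ADPZ}, the environment is averaged by means of its Poisson equation.

\subsection{Organization of the paper}
Section~\ref{S2} contains the model, the main results and two examples.
Section~\ref{S3} collects long-run estimates that hold in several regimes.
The lower and upper bounds are proved in Section~\ref{S4}.
Three lemmas are proved in Appendix~\ref{SA}.

\subsection{Notation}
The norm $|\cdot|$ is the $\ell^1$ norm, and probability vectors are rows.
Positive constants $C$ and $\kappa$ do not depend on $n$, on time, or on the
policy. Processes vanish at negative times, and $\tint U$ is the process
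$t\mapsto\int_0^tU(s)\,ds$. We write
\[
\av{U}\df\limsup_{T\to\infty}\frac1T\,\Exp\int_0^TU(t)\,dt,\qquad
\|U\|\df\Bigl\langle\sup_{0\le u\le1}|U(\cdot+u)-U(\cdot)|\Bigr\rangle .
\]
The limit $n\to\infty$ is always taken after the time average.

\section{The Model and Control Problems}\label{S2}

There are customer classes $i\in\cI=\{1,\dots,d\}$ and finitely many pools
$j\in\cJ$. The queue is regarded as a further pool $0$ of unlimited size. The
set of activities is any $\cA\subset\cI\times(\cJ\cup\{0\})$ that contains all
pairs $(i,0)$. The environment $J=J^n$ is a stationary Markov chain on a finite
set $\cK$, with irreducible generator $n^\alpha\cQ=n^\alpha[q_{kl}]$ and
invariant law $\pi$.

While $J=k$, class $i$ arrives at rate $n\lambda_{k,i}>0$. Each customer in
activity $a$ leaves at rate $\mu_{k,a}>0$ and costs $c_{k,a}\ge0$ per unit time.
For $a=(i,0)$, the rate $\mu_{k,a}$ is the abandonment rate. For $z\in\RR^\cA$,
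$i\in\cI$ and $j\in\cJ$, let
\[
(Az)_j\df\sum_iz_{ij},\qquad (Bz)_i\df\sum_{j'\in\cJ\cup\{0\}}z_{ij'},\qquad
(R_kz)_i\df\sum_{j'\in\cJ\cup\{0\}}\mu_{k,ij'}z_{ij'}.
\]
For a probability vector $P$ on $\cK$, we write $\lambda_P$, $R_P$, $c_P$ for the
averages under $P$. The vector of pool sizes is
\begin{equation}\label{staff}
N^n=n\nu+s_nb+o(s_n),\qquad \nu\in(0,\infty)^\cJ,\quad b\in\RR^\cJ,
\end{equation}
where the scale $s_n$ is specified in each theorem.

\subsection{Scheduling policies}
Let $X_i$ be the number of class $i$ customers, with $X(0)=0$, and let $Z_a$ be
the number of customers in activity $a$. Preemption and idling are allowed, so
the constraints are $Z\in\mathbb Z_+^\cA$, $AZ\le N^n$ and $BZ=X$.
An \emph{event} of type $e\in\cI\cup\cA$ is an arrival of a class or a departure
from an activity. Its intensity is $w_er_e(J)$, where
\[
(w_i,r_i(k))\df(n,\lambda_{k,i}),\qquad (w_a,r_a(k))\df(Z_a,\mu_{k,a}).
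\]
Thus $X=\tint(n\lambda_J-R_JZ)+M$ for a martingale $M$.

Under a \emph{hidden} policy, $Z(t)$ is a measurable function of $t$, of the
events up to time $t$, and of independent randomization. An \emph{observed}
policy may also use the path of $J$ up to time $t$. The cost of a policy is
$\fJ^n\df\av{c_J\cdot Z}$. Its infima over the two classes are
$V^n_{\rm hid}\ge V^n_{\rm obs}$.

\subsection{The static planning problem}
Let $\cZ(x)\df\{z\ge0\colon Az\le\nu,\ Bz=x\}$, and
\begin{equation}\label{SPP}
\varrho\df\min\Bigl\{\sum_k\pi_k\,c_k\cdot z^k\colon\ x\in\RR^d,\
z^k\in\cZ(x)\ \ \forall k,\ \ \sum_k\pi_kR_kz^k=\lambda_\pi\Bigr\}.
\end{equation}
The population $x$ is common to all states because it moves more slowly than the
environment. The feasible set is compact, and it is nonempty because all
customers may be left in the queue. Fix a point $(x^*,(z^k))$ in the relative
interior of the optimal set. Note that $x^*>0$.

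Let $F_k$ be the smallest face of $\cZ(x^*)$ that contains $z^k$. Let
\[
T_k(b)\df\{\zeta\in\RR^\cA\colon \zeta_a\ge0\text{ if }z^k_a=0,\ \
(A\zeta)_j\le b_j\text{ if }(Az^k)_j=\nu_j\}.
\]
Let $T(b)$ be the set of tuples $\zeta=(\zeta^k)\in\prod_kT_k(b)$ for which
$\sB\zeta\df B\zeta^k$ does not depend on $k$. For any tuple, put
$\sC\zeta\df\sum_k\pi_kc_k\cdot\zeta^k$ and $\sR\zeta\df\sum_k\pi_kR_k\zeta^k$.
For $p\in\RR^d$, define
\[
f_k(p)\df c_k-R_k^{\mathsf T}p,\qquad
g_b(p)\df\inf_{\zeta\in T(b)}(\sC\zeta-p\cdot\sR\zeta),\qquad
\cP\df\{p\colon g_b(p)>-\infty\}.
\]
The polyhedron $T(b)$ is nonempty and has recession cone $T(0)$. Hence $\cP$ is
the set of optimal dual prices for the flow constraint in \eqref{SPP}, and
$g_0=0$ on $\cP$. The set $\cP$ is bounded, because $T(0)$ contains the
direction that adds to queue $i$ and the direction that scales down all class
$i$ activities. Linear programming duality gives
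\begin{equation}\label{dual}
\min\{\sC\zeta\colon\zeta\in T(b),\ \sR\zeta=-y\}
=\max_{p\in\cP}\{g_b(p)-p\cdot y\},\qquad y\in\RR^d .
\end{equation}

\begin{assumption}\label{A1}
If $\zeta$ lies in the complexification of $T(0)\cap(-T(0))$ and
$\mathrm i\omega\,\sB\zeta+\sR\zeta=0$ for some $\omega\in\RR$, then $\sB\zeta=0$.
\end{assumption}

For $\omega=0$ this says that $x^*$ is unique. For $\omega\ne0$ it excludes
optimal fluid trajectories that oscillate around $x^*$. It holds, for instance,
for a critically loaded single pool with costs on all queues and none in
service, since then $\sR\zeta$ is a positive diagonal matrix times $\sB\zeta$.

The \emph{averaged network} has a single environment state, with data
$(\lambda_\pi,R_\pi,c_\pi)$. Its objects are denoted by $\varrho^\circ$,
$x^\circ$, $z^\circ$, $F^\circ$, $\cP^\circ$, and so on.

\subsection{The limiting problems}
\emph{The Brownian control problem.} Let $W$ be a Brownian motion with
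covariance $\Sigma$ on some filtered probability space. A control is a
progressively measurable $T(b)$-valued process $\zeta$ with
$\av{|\zeta|^2}<\infty$ and
\begin{equation}\label{BCP}
\sB\zeta(t)=W(t)-\int_0^t\sR\zeta(s)\,ds\quad\text{for a.e. }t .
\end{equation}
Let $\hat\varrho(b,\Sigma)$ be the infimum of $\av{\sC\zeta}$ over all spaces and
controls. With $\chi\colon\cK\to\RR^d$ a solution of
$\cQ\chi(k)=R_kz^k-\lambda_k$, define
\[
\Sigma_\alpha\df\Ind_{\{\alpha\le1\}}\sum_{k\ne l}\pi_kq_{kl}
(\chi(l)-\chi(k))(\chi(l)-\chi(k))^{\mathsf T}
+\Ind_{\{\alpha\ge1\}}\,2\diag(\lambda_\pi).
\]

\emph{The cost of detection.} Let $D(x\|y)\df x\log(x/y)-x+y$. Under the
allocation $nz$, evidence for state $l$ against state $k$ accumulates in state
$l$ at rate $nI_{kl}(z)$, where
\[
I_{kl}(z)\df\sum_iD(\lambda_{l,i}\|\lambda_{k,i})+\sum_az_aD(\mu_{l,a}\|\mu_{k,a}).
\]
When the vectors $\lambda_k$ are distinct, define
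\begin{equation}\label{Gamma}
\Gamma(b)\df\max_{p\in\cP}\Bigl\{g_b(p)+(1-\alpha)\sum_{k\ne l}\pi_kq_{kl}
\min_{z\in F_k}\frac{f_l(p)\cdot(z-z^l)}{I_{kl}(z)}\Bigr\}.
\end{equation}

\emph{The gain from single events.} An event of type $e$ changes a prior $P$ to
$\Phi_eP$, where $(\Phi_eP)_k\df P_kr_e(k)/r_e(P)$. Put $w^\circ_i\df1$ and
$w^\circ_a\df z^\circ_a$. Define a measure $\fm$ on the probability simplex, and
functions $\varphi_p$, by
\[
\fm(\varphi)\df\sum_ew_e^\circ r_e(\pi)\int_0^\infty
\varphi\bigl((\Phi_e\pi)\mathrm e^{u\cQ}\bigr)\,du,\qquad
\varphi_p(P)\df\max_{z\in\cZ(x^\circ)}f_P(p)\cdot(z^\circ-z).
\]
For $p\in\cP^\circ$ we have $0\le\varphi_p(P)\le C|P-\pi|$. Hence
$\fm(\varphi_p)$ is finite and continuous in $p$. Let
\begin{equation}\label{G}
G(b)\df\max_{p\in\cP^\circ}\{g^\circ_b(p)-\fm(\varphi_p)\}.
\end{equation}

\subsection{The ergodic control problem}

\begin{theorem}[hidden environment]\label{T1}
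For $\alpha<1$, suppose that Assumption~\ref{A1} holds and that the vectors
$\lambda_k$ are distinct. For $\alpha>1$, suppose that the averaged network
satisfies Assumption~\ref{A1}. Then, as $n\to\infty$:
\begin{itemize}
\item[\textup{(i)}] If $\alpha<2/3$ and $s_n=n^{1-\alpha/2}$, then
$(V^n_{\rm hid}-n\varrho)/s_n\to\hat\varrho(b,\Sigma_\alpha)$.
\item[\textup{(ii)}] If $2/3\le\alpha<1$ and $s_n=n^\alpha\log n$, then
$(V^n_{\rm hid}-n\varrho)/s_n\to\Gamma(b)$.
\item[\textup{(iii)}] If $1<\alpha<3/2$, $s_n=n^{2-\alpha}$ and
$F^\circ=\{z^\circ\}$, then $(V^n_{\rm hid}-n\varrho^\circ)/s_n\to G(b)$.
\item[\textup{(iv)}] If $\alpha>3/2$ and $s_n=n^{1/2}$, then
$(V^n_{\rm hid}-n\varrho^\circ)/s_n\to\hat\varrho^\circ(b,2\diag(\lambda_\pi))$.
\end{itemize}
All these limits are finite.
\end{theorem}

\begin{theorem}[observed environment]\label{T2}
Suppose that Assumption~\ref{A1} holds, $\alpha>0$, and
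$s_n=n^{\max\{1/2,\,1-\alpha/2\}}$. Then
$(V^n_{\rm obs}-n\varrho)/s_n\to\hat\varrho(b,\Sigma_\alpha)\in\RR$.
\end{theorem}

\begin{remark}
By \eqref{mult} below, $f_l(p)\cdot(z-z^l)$ is nonnegative on $\cZ(x^*)$ and
vanishes on $F_l$. For some $p\in\cP$ it vanishes nowhere else. Therefore
$\Gamma(0)>0$ if and only if $F_k\cap F_l=\emptyset$ for some $k,l$ with
$q_{kl}>0$. In that case, for $2/3\le\alpha<1$, the cost of not observing the
environment is of larger order than the diffusion scale.
\end{remark}

In the following examples $\cK=\{1,2\}$ and $q_{12}=q_{21}=1$. Service is free,
and each waiting customer costs $1$ and abandons at rate $1$.

\begin{example}[critical load]\label{X1}
Take two classes and two pools, with $\nu=(1,1)$, $\lambda_1=(3,1)$ and
$\lambda_2=(1,3)$. In state $1$, pool $j$ serves class $j$ at rate $2$ and the
other class at rate $1$. In state $2$ these rates are interchanged. Then
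$\varrho=0$, the allocation $z^k$ uses only the fast activities,
$F_k=\{z^k\}$, and $T(0)\cap(-T(0))=\{0\}$.

Let $b=(b_0,b_0)$. By symmetry and concavity, it suffices in \eqref{Gamma} to take
$p=(\theta,\theta)$ with $\theta\in[0,1]$. For $k\ne l$ we find
$g_b(p)=-4\theta b_0$, $f_l(p)\cdot(z^k-z^l)=2\theta$ and
$I_{kl}(z^k)=2+2\log\frac32$. Hence
\[
\Gamma(b)=\Bigl(\frac{1-\alpha}{1+\log(3/2)}-4b_0\Bigr)^+ .
\]
For $2/3\le\alpha<1$, the optimal mean queue length is thus of order
$n^\alpha\log n$ unless each pool has at least
$\bigl(\frac{1-\alpha}{4+4\log(3/2)}-o(1)\bigr)n^\alpha\log n$ spare servers. An
observing scheduler achieves $O(n^{1-\alpha/2})$ with none.
\end{example}

\begin{example}[one overloaded pool]
Take $\nu=1$, $b=0$, $\lambda_1=(5,1)$ and $\lambda_2=(5,9)$. Class $1$ is served
at rate $3$. Class $2$ is served at rate $1$ in state $1$ and at rate $4$ in
state $2$. All the hypotheses hold, with $\varrho=13/2$, $\varrho^\circ=7$,
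$\cP=\cP^\circ=\{(1,1)\}$ and $\varphi_p(P)=(3P_2-2)^+$. We obtain
\[
\Gamma(0)=(1-\alpha)\Bigl(\frac1{18\log9-16}+\frac1{11-\log36}\Bigr)>0,\qquad
G(0)=-\frac{7-5\log(12/5)}4<0 .
\]
\end{example}

\begin{remark}
Theorem~\ref{T1} does not cover the two values $\alpha=1$ and $\alpha=3/2$.
Our costs are linear and idling is allowed, whereas \cite{ADPZ} has polynomial
costs and work-conserving policies. The limit in \cite{ADPZ} has a single control
and averaged rates. Problem \eqref{BCP} has one control for each state, since a
scheduler that knows $J$ can correlate its decisions with $J$. A single control
appears in Theorem~\ref{T1}\,(iv).
\end{remark}

\section{Ergodic Properties}\label{S3}

We call hidden policies with $\alpha>1$ the \emph{averaged case}. In that case,
all static objects from now on are those of the averaged network, and we usually
omit the superscript $\circ$ and the index $k$. All other cases are called
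\emph{modulated}. Put $\eta\df s_n/n$, $Y\df X/n-x^*$ and
$\mu_*\df\min\mu_{k,a}$.

Under any policy, $|X|$ is dominated by an $M/M/\infty$ queue with arrival rate
$Cn$ and service rate $\mu_*$. This also holds conditionally on the path of $J$.
Hence
\begin{equation}\label{mom}
\sup_t\Exp|Y(t)|^r\le C_r\quad(r\ge1),\qquad \sup_t\Prob(|Y(t)|>C)\to0,
\end{equation}
and the expected variation of $Y$ over an interval of length $u$ is at most $Cu$.

Let $\gamma\colon\cK\to\RR$ have $\pi$-mean zero, and solve $\cQ\chi=-\gamma$.
The martingale $M^\chi\df\chi(J)+n^\alpha\tint\gamma(J)$ has quadratic variation
$O(n^\alpha)$ per unit time. Since $J$ and $Y$ have no common jumps,
$n^\alpha\gamma(J)Y\,dt=Y\,dM^\chi+\chi(J)\,dY-d(\chi(J)Y)$. It follows that, for
$0\le t-s\le1$,
\begin{equation}\label{pois}
\begin{gathered}
\|\tint\gamma(J)\|\le Cn^{-\alpha/2},\qquad
\Bigl|\Exp\int_s^t\gamma(J)Y\Bigr|\le Cn^{-\alpha},\\
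\Exp\Bigl|\int_s^t\gamma(J)Y\Bigr|\le Cn^{-\alpha}
+Cn^{-\alpha/2}\Bigl(\Exp\int_s^t|Y|^2\Bigr)^{1/2}.
\end{gathered}
\end{equation}

\subsection{Tracking a plan}
A \emph{plan} is an $\RR_+^\cA$-valued process $z$, adapted to the scheduler's
information, with $Az\le N^n$. We implement it by setting
\[
Z_{ij}\df\bigl\lfloor z_{ij}\min\{1,X_i/(Bz)_i\}\bigr\rfloor,\qquad j\in\cJ,
\]
with $Z_{ij}\df0$ if $(Bz)_i=0$, and by leaving the other customers in the queue.

\begin{lemma}\label{Ltrack}
Let $x$ be a c\`adl\`ag $\RR^d$-valued process, let $R$ be a process with values
in the convex hull of the matrices $R_k$, and put $S\df X-x+\tint R(Z-z)$. Then
\[
\av{|X-x|+|Z-z|}\le C\bigl(1+\|S\|+\av{|Bz-x|}\bigr).
\]
\end{lemma}

\begin{proof}
Suppose that $dU_i=d\tilde S_i-\theta_iU_i\,dt$ with $\theta_i(t)\ge\mu_*$ for each
$i$. The kernel $s\mapsto\exp(-\int_s^{t+1}\theta_i)$ is increasing and at most
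$1$. Variation of constants and integration by parts therefore give
\begin{equation}\label{contr}
|U(t+1)|\le\mathrm e^{-\mu_*}|U(t)|+C\sup_{u\le1}|\tilde S(t+u)-\tilde S(t)|,
\qquad\text{so}\qquad\av{|U|}\le C\|\tilde S\|.
\end{equation}
Up to rounding, all class $i$ entries of $Z-z$ have the sign of $X_i-(Bz)_i$. Thus
$|Z-z|\le C(1+|X-Bz|)$, and $(R(Z-z))_i=\theta_i(X_i-(Bz)_i)+O(1)$ for a bounded
$\theta_i\ge\mu_*$. Now apply \eqref{contr} with $U=X-x$ and
$\tilde S=S+\tint O(1+|Bz-x|)$.
\end{proof}

\subsection{The filter}
Consider the averaged case, and let $\Pi(t)$ be the conditional law of $J(t)$
given the scheduler's information. We use the standard filter for point process
observations \cite[Chapter~IV]{Bremaud}. In the scheduler's filtration, events of
type $e$ have intensity $w_er_e(\Pi)$. At such an event $\Pi$ jumps to
$\Phi_e\Pi$, and
\begin{equation}\label{filter}
d\Pi=n^\alpha\Pi\cQ\,dt+dM^\Pi,
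\end{equation}
where $M^\Pi$ is the compensated sum of these jumps. In this filtration,
$X-\tint(n\lambda_\Pi-R_\Pi Z)$ is a martingale.

\begin{lemma}\label{Lfilter}
In the averaged case, under any policy,
\[
\|\tint(\Pi-\pi)\|\le Cn^{\frac12-\alpha},\quad
\av{|\Pi-\pi|}\le Cn^{1-\alpha},\quad
\av{|\Pi-\pi||Y|}\le Cn^{1-\alpha}\bigl(\av{|Y|^2}^{\frac12}+o(1)\bigr).
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{filter}, since $\cQ$ is invertible on vectors
with zero sum and $M^\Pi$ has quadratic variation $O(n)$ per unit time.

Let $u=n^{-\alpha}\log^2n$. By variation of constants in \eqref{filter}, the
conditional expectation of $|\Pi(t+u)-\pi|$ given the information at time $t$ is
at most $C\mathrm e^{-\kappa\log^2n}+Cn^{1-\alpha}(1+|Y(t)|)$. Multiply by $1$ or
by $|Y(t)|$. Then use \eqref{mom} and
$\Exp|Y(t+u)-Y(t)|\le Cu=o(n^{1-\alpha})$.
\end{proof}

The next lemma shows that $n^{1-\alpha}\fm$ is the occupation measure of the
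filter away from $\pi$. Its proof is in Appendix~\ref{SA}.

\begin{lemma}\label{Locc}
In the averaged case, suppose that $\av{|Z/n-z^\circ|}\to0$. If $\varphi$ is
Lipschitz and vanishes near $\pi$, then
$\|\tint(\varphi(\Pi)-n^{1-\alpha}\fm(\varphi))\|=o(n^{1-\alpha})$.
\end{lemma}

\subsection{Nearly optimal policies}
An optimal dual solution of \eqref{SPP} consists of $p\in\cP$ and vectors $u^k$,
$\sigma^k\ge0$, $\beta^k\ge0$ such that
\begin{equation}\label{mult}
f_k(p)+B^{\mathsf T}u^k=\sigma^k-A^{\mathsf T}\beta^k,\qquad\sum_k\pi_ku^k=0 .
\end{equation}
Here $\sigma^k$ is supported on $\{a\colon z^k_a=0\}$ and $\beta^k$ on
$\{j\colon(Az^k)_j=\nu_j\}$. Put $g\df-\sum_k\pi_k\beta^k\cdot b$. By duality,
each $p\in\cP$ has multipliers with $g=g_b(p)$.

Call a dual solution \emph{strict} if $\sigma^k$ and $\beta^k$ are positive on
the whole of these index sets. A constraint that is tight at $(z^k)$ is tight on
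the entire optimal set, so a strict solution exists by strict complementarity
\cite[Section~7.9]{Schrijver}. Taking convex combinations, we can approximate any
pair $(p,g_b(p))$ with $p\in\cP$ by the pair $(p,g)$ of a strict solution.

Fix a strict solution, and write $f_k=f_k(p)$. For $z\ge0$ with $Az\le N^n/n$, let
\[
\Delta_k(z)\df\sigma^k\cdot z+\beta^k\cdot(N^n/n-Az)\ge0 .
\]
Hoffman's bound \cite{Hoffman} states that the distance to a nonempty polyhedron
is at most a constant times the total violation of its defining inequalities.
For such $z$ it gives
\begin{equation}\label{hoff}
\dist(z,F_k)\le C(\Delta_k(z)+|Bz-x^*|+\eta),\qquad
\dist(z,\cZ(x^*))\le C(|Bz-x^*|+\eta).
\end{equation}

\begin{lemma}\label{Lcost}
Uniformly over policies, $\fJ^n=n\varrho+s_ng+n\Psi+o(s_n)$. Here
$\Psi=\av{\Delta_J(Z/n)}$ in the modulated case, and
$\Psi=\av{\Delta(Z/n)+(f_\Pi-f_\pi)\cdot(Z/n-z^\circ)}$ in the averaged case.
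\end{lemma}

\begin{proof}
By \eqref{mult},
\[
c_k\cdot Z=p\cdot R_kZ-u^k\cdot X+n\Delta_k(Z/n)-\beta^k\cdot N^n,\qquad
\varrho=p\cdot\lambda_\pi-\sum_k\pi_k\beta^k\cdot\nu .
\]
By \eqref{mom}, the time average of $\Exp R_JZ$ tends to $n\lambda_\pi$. By
\eqref{pois}, that of $\Exp\,u^J\cdot X$ is $O(n^{1-\alpha})=o(s_n)$. This proves
the modulated case.

In the averaged case, $\Exp\,c_J\cdot Z=\Exp[p\cdot R_\Pi Z+f_\Pi\cdot Z]$ and
$f_\pi\cdot Z=n\Delta(Z/n)-\beta\cdot N^n$. It remains to note that
$\Exp(f_\Pi-f_\pi)\cdot z^\circ=0$.
\end{proof}

\begin{lemma}\label{Lturn}
If a sequence of policies has $\fJ^n\le n\varrho+O(s_n)$, then
$\av{\Delta_J(Z/n)}=O(\eta)$ and $\av{|Y|^2}\to0$.
\end{lemma}

This lemma is proved in Appendix~\ref{SA}. In each lower bound below we may
assume its hypothesis, by passing to a subsequence.

\section{Asymptotic Optimality}\label{S4}

For hidden policies with $\alpha<1$ we estimate the environment as follows. For a
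time interval $I$, let $\hat k(I)$ be a state $k$ for which $n|I|\lambda_k$ is
closest to the vector of arrivals in $I$. If $J\equiv k$ on $I$, then
$\Prob(\hat k(I)\ne k)\le C\mathrm e^{-\kappa n|I|}$. Put
\[
h\df C_0\,\frac{\log n}n .
\]
We take $C_0$ so large that this error probability is $O(1/n)$ for $|I|=h$, and
that $C_0\min_{k\ne l}I_{kl}(0)>2$.

\subsection{The diffusion regimes}
We prove Theorem~\ref{T2} and parts (i) and (iv) of Theorem~\ref{T1}. Let $\Sigma$
be the covariance matrix in the statement concerned.

For Theorem~\ref{T2}, set $\hat J\df J$. For part (iv), let $\hat J$ be the single
state of the averaged network. For part (i), set $\hat J(t)\df\hat k([t-h,t])$.
In this last case $\Prob(\hat J\ne J)=O(n^{\alpha-1}\log n)$. H\"older's
inequality with \eqref{mom}, and Lemma~\ref{Lfilter}, give
\begin{equation}\label{sur}
\av{(n+|X|)\Ind_{\{\hat J\ne J\}}}=o(s_n)\ \text{ in (i)},\qquad
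\av{(n+|X|)|\Pi-\pi|}=o(s_n)\ \text{ in (iv)}.
\end{equation}
This is where $\alpha<2/3$ and $\alpha>3/2$ are used. In all three cases
$\fJ^n=\av{c_{\hat J}\cdot Z}+o(s_n)$, and the scheduler can compute
\[
W^n\df s_n^{-1}\bigl(X+\tint R_{\hat J}(Z-nz^{\hat J})\bigr).
\]

\begin{lemma}\label{Lcouple}
Under any policy, $\|W^n\|\le C$. Fix $\delta\in(0,1]$. Using fresh
randomization, the scheduler can generate a Brownian motion $W$ with covariance
$\Sigma$ that has the following properties. Its increments on
$[m\delta,(m+1)\delta]$ are generated at time $(m+1)\delta$ and are independent
of what the scheduler knew at time $m\delta$. If $\av{|Y|}\to0$, then
\[
\limsup_{n\to\infty}\ \sup_{u,u'\in[0,2\delta]}
\|W^n(\cdot-u)-W(\cdot-u')\|\le C\delta^{1/4},
\]
with $C$ independent of $\delta$.
\end{lemma}

The proof is in Appendix~\ref{SA}.

\begin{proof}[Proof of the lower bound]
Part (i) follows from Theorem~\ref{T2}, so we consider the other two cases. By
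Lemma~\ref{Lturn}, $\av{|Y|^2}\to0$. Put
\[
\hat\zeta^k\df\frac{\Ind_{\{\hat J=k\}}(Z-nz^k)}{\pi_ks_n},\qquad
\hat\xi\df Y/\eta,\qquad\text{so that}\qquad d\hat\xi=dW^n-\sR\hat\zeta\,dt .
\]
Let $\bar\zeta(t)$, $\bar\xi(t)$ and $\bar W(t)$ be the averages of $\hat\zeta$,
$\hat\xi$ and $W^n$ over $[t-2\delta,t-\delta]$. They satisfy the same linear
equation for $t\ge2\delta$, and $\av{\sC\bar\zeta}=(\fJ^n-n\varrho)/s_n+o(1)$.

Let $\tilde\zeta^k$ be the projection of $\bar\zeta^k$ onto $T_k(b)$. The fraction
of the window spent in state $k$ tends to $\pi_k$. By \eqref{staff} and Hoffman's
bound, $\av{|\tilde\zeta-\bar\zeta|}\to0$. Moreover
$\av{|B\bar\zeta^k-\bar\xi|}\to0$. This is trivial in the averaged case. In the
modulated case it follows from the last bound in \eqref{pois} with
$\gamma=\Ind_{\{k\}}/\pi_k-1$, since $n^{-\alpha/2}\le\eta$.

We now correct $\tilde\zeta$ to a control. For each $i$ and $k$, choose a class
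$i$ activity $a$ with $z^k_a>0$. For $y\in\RR^d$, let $\iota_k(y)$ put $y_i^+$ in
queue $i$ and $-y_i^-$ on that activity. Then $\iota_k$ is Lipschitz,
$\iota_k(y)\in T_k(0)$, and $B\iota_k(y)=y$. With $W$ from
Lemma~\ref{Lcouple}, solve
\[
\xi=W-\tint\sR\zeta,\qquad \zeta^k=\tilde\zeta^k+\iota_k(\xi-B\tilde\zeta^k).
\]
Then $\zeta\in T(b)$ and $\sB\zeta=\xi$. Consider the filtration that, for
$t\in[m\delta,(m+1)\delta)$, contains the scheduler's information at time
$m\delta$ and $W$ up to time $t$. In it, $W$ is a Brownian motion and $\zeta$ is
progressively measurable.

The $i$th entry of $\sum_k\pi_kR_k\iota_k(y)$ is $\theta_iy_i$ with
$\theta_i\ge\mu_*$. Hence \eqref{contr} applies to $U=\xi-\bar\xi$, with
\[
\tilde S=W-\bar W+\tint O\Bigl(|\tilde\zeta-\bar\zeta|+\sum_k|B\bar\zeta^k-\bar\xi|\Bigr).
\]
Its pathwise form shows that $\av{|\zeta|^2}<\infty$ for each $n$, so $\zeta$ is a
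control. Its averaged form gives $\av{|\zeta-\bar\zeta|}\le C\delta^{1/4}+o(1)$.
Thus $\hat\varrho(b,\Sigma)\le(\fJ^n-n\varrho)/s_n+C\delta^{1/4}+o(1)$. Let
$n\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of the upper bound]
Fix a control $(W,\zeta)$ and $\delta>0$. At each time $(m+1)\delta$ the scheduler
generates the next block of $W$ by Lemma~\ref{Lcouple}. It then samples the
corresponding block of $\zeta$ from its conditional law, given this block of $W$
and the earlier blocks of both processes. Each block of $W$ is independent of the
earlier blocks, so the simulated pair has the prescribed law.

Let $z(t)$ be the projection of $nz^{\hat J(t)}+s_n\zeta^{\hat J(t)}(t-\delta)$
onto $\{z\ge0\colon Az\le N^n\}$, and implement this plan. The projection error
is $o(s_n)$ where $|\zeta|\le\kappa/\eta$, and it is at most $Cs_n|\zeta|$
elsewhere. Since $\av{|\zeta|^2}<\infty$, its time average is $o(s_n)$.

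Apply Lemma~\ref{Ltrack} with $R=R_{\hat J}$ and
$x(t)=nx^*+s_n(W-\tint\sR\zeta)(t-\delta)$. Up to a term with
$\|\cdot\|=o(1)$,
\begin{equation}\label{Sdiff}
S/s_n=W^n-W(\cdot-\delta)
+\sum_kR_k\tint(\pi_k-\Ind_{\{\hat J=k\}})\zeta^k(\cdot-\delta).
\end{equation}
In particular $\|S\|=O(s_n)$. Hence $\av{|Y|}\to0$, and the estimate of
Lemma~\ref{Lcouple} applies.

On each block, the path of $\zeta(\cdot-\delta)$ is fixed at the start of the
block. Let $\gamma$ have $\pi$-mean zero and let $I$ be a subinterval of a block.
Exponential mixing of $J$ gives
\[
\Exp\Bigl|\int_I\gamma(J(t))\zeta(t-\delta)\,dt\Bigr|^2
\le Cn^{-\alpha}\,\Exp\int_I|\zeta(t-\delta)|^2\,dt .
\]
By the Cauchy--Schwarz inequality, intervals of length $u$ contribute at most
$C\sqrt u\,\av{|\zeta|^2}^{1/2}$ to the oscillation. Using a fine grid, we get
$\|\tint\gamma(J)\zeta(\cdot-\delta)\|\to0$. In part (i) we may replace $J$ by
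$\hat J$, since $\Prob(\hat J\ne J)\to0$. So the last term of \eqref{Sdiff} is
negligible, and $\av{|Z-z|}\le(C\delta^{1/4}+o(1))s_n$.

The same averaging, together with \eqref{sur}, gives
$\av{c_{\hat J}\cdot z}=n\varrho+s_n\av{\sC\zeta}+o(s_n)$. Let $n\to\infty$, then
$\delta\to0$, and take the infimum over controls.

Finally, applying the correction $\iota_k$ to a constant element of $T(b)$ yields
a control, so $\hat\varrho<\infty$. The upper bound, Lemma~\ref{Lcost} and
\eqref{sur} show that $\hat\varrho\ge g>-\infty$.
\end{proof}

\subsection{The regime $2/3\le\alpha<1$}
Here $\eta=n^{\alpha-1}\log n$ and $n^\alpha h=C_0\eta$. Put
$L\df(1-\alpha)\log n$. Let $\mathcal N_e(s,t]$ count the events of type $e$ in
$(s,t]$. The log-likelihood ratio of state $l$ against state $k$ is
\[
\Lambda^{lk}(s,t)\df\sum_e\Bigl(\mathcal N_e(s,t]\log\frac{r_e(l)}{r_e(k)}
-(r_e(l)-r_e(k))\int_s^tw_e\Bigr).
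\]
If $J\equiv k$ on $(s,t]$, then $\exp\Lambda^{lk}$ has conditional mean at most
$1$. If $J\equiv k'$ there, then, with $I_{k'k'}=0$,
\begin{equation}\label{LLR}
\Lambda^{lk}(s,t)=n\int_s^t(I_{kk'}-I_{lk'})(Z/n)
+\text{a martingale with variance at most }Cn(t-s).
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{T1}\,(ii)]
Fix a strict dual solution and $k\ne l$. Let $\vartheta_{kl}\ge0$ be the minimum
over $F_k$ in \eqref{Gamma}. On $F_k$ we have
$\Delta_l(z)=f_l\cdot(z-z^l)+O(\eta)$. Since $\Delta_l-\vartheta_{kl}I_{kl}$ is
affine, \eqref{hoff} gives
\begin{equation}\label{aff}
\Delta_l(Z/n)\ge\vartheta_{kl}I_{kl}(Z/n)-C\bigl(\Delta_k(Z/n)+|Y|+\eta\bigr).
\end{equation}

Run the system up to time $t$, conditionally on $J(t)=k$. Let $\Prob^t_k$ and
$\Prob^t_l$ be the laws obtained by then freezing the environment on $(t,t+h]$
in state $k$ and in state $l$, respectively. Fix $\delta\in(0,1)$, and define a
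stopping time $t'$ and an event $H$ by
\[
n\int_t^{t'}I_{kl}(Z/n)=(1-\delta)L,\qquad
H\df\Bigl\{\int_t^{t'}\Delta_k(Z/n)\ge\delta h\Bigr\}.
\]
The choice of $C_0$ ensures that $t'\le t+h$. The law $\Prob^t_k$ arises by
conditioning on an event of probability at least $\pi_k/2$. By Markov's inequality
and Lemma~\ref{Lturn}, the time average of $\Prob^t_k(H)$ is $O(\eta/\delta)$.

The policy is hidden, so the density of $\Prob^t_l$ with respect to $\Prob^t_k$,
on the events up to time $t'$ and the earlier history, is
$\exp\Lambda^{lk}(t,t')$. By \eqref{LLR} and Chebyshev's inequality,
\[
\Prob^t_l(H)\le\mathrm e^{(1-\delta/2)L}\,\Prob^t_k(H)+\frac C{\delta^2\log n}.
\]
Since $\eta\,\mathrm e^{(1-\delta/2)L}=\mathrm e^{-\delta L/2}\log n\to0$, the time
average of $\Prob^t_l(H)$ tends to $0$. So does that of
$\Exp^t_l\sup_{[t,t+h]}|Y|$, which is at most $C\,\Exp|Y(t)|+Ch$.

Integrate \eqref{aff} over $[t,t']$ on $H^c$, and use $\Delta_l\ge0$ elsewhere. We
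find that the lower time average of $\Exp^t_l\int_t^{t+h}\Delta_l(Z/n)$ is at
least $(\vartheta_{kl}-C\delta-o(1))L/n$.

Jumps from $k$ to $l$ have intensity $n^\alpha q_{kl}\Ind_{\{J=k\}}$. Such a jump
at time $t$ is followed by no further jump in $(t,t+h]$ with probability
$1-O(\eta)$, and in that case the system has law $\Prob^t_l$. These jump-free
intervals are disjoint. The compensation formula therefore gives
\[
\av{\Delta_J(Z/n)}\ge\frac{n^\alpha L}n\sum_{k\ne l}\pi_kq_{kl}
(\vartheta_{kl}-C\delta-o(1)).
\]
Insert this in Lemma~\ref{Lcost} and let $\delta\to0$. Since $\vartheta_{kl}$ is
continuous in $p$, the supremum over strict dual solutions is at least
$\Gamma(b)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{T1}\,(ii)]
\emph{Step 1: the policy.} For $k\ne l$, fix $z^{kl}$ in the relative interior of
$F_k$. This allocation will be used when the scheduler believes the state is $k$
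but suspects $l$. Put
\[
y^{kl}\df\frac{(1-\alpha)q_{kl}}{I_{kl}(z^{kl})}(z^{kl}-z^l),\qquad
y\df\sum_{k\ne l}\pi_kR_ly^{kl},
\]
and let $\zeta$ attain the minimum in \eqref{dual}.

Let $\tau\df\sqrt{\log n}/n$, and define the estimates
\[
k_t\df\hat k([t-2h,t-h]),\qquad l_t\df\hat k([t-\tau,t]).
\]
Let $\phi_{kl}$ be the probability that $l_t=l$ when $J\equiv k$ on $[t-\tau,t]$.
It does not depend on the policy, and $\phi_{kk}\to1$. Define $z^{kk}$ by
\begin{equation}\label{comp}
\sum_l\phi_{kl}z^{kl}=z^k .
\end{equation}
Then $z^{kk}\to z^k$, and $z^{kk}$ lies in the affine hull of $F_k$. Hence
$z^{kk}\in F_k$ for large $n$.

There is an \emph{alarm} at time $t$ if $\Lambda^{lk_t}(t-m\tau,t-\tau)\ge L$ for
some $l\ne k_t$ and some integer $2\le m\le h/\tau$. Let $\tilde k_t\df l_t$ if
there is an alarm, and $\tilde k_t\df k_t$ otherwise. The plan is
\[
z(t)\df n\bigl(z^{\tilde k_tl_t}+\eta\zeta^{\tilde k_t}\bigr).
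\]
By \eqref{staff} it is feasible after a correction of size $o(s_n)$, which we omit
from the notation. Its target is the constant $x\df n(x^*+\eta\sB\zeta)$.

Put $U^l(t)\df\Ind_{\{J(t)=l\}}(z(t)/n-z^l)$. In Lemma~\ref{Ltrack} with $R=R_J$,
\begin{equation}\label{Sdet}
S=-x+M+n\tint(\lambda_J-R_Jz^J)-n\sum_lR_l\tint U^l .
\end{equation}
Let $(\cF_t)$ be the full filtration. We claim that, with $y^{ll}\df\zeta^l$,
\begin{equation}\label{claim}
\bigl\langle\,\bigl|\Exp[U^l(t)\mid\cF_{t-3h}]-\eta\,y^{J(t-3h)\,l}\bigr|\,\bigr\rangle=o(\eta).
\end{equation}
To prove this, condition on $\cF_{t-3h}$, with $J(t-3h)=k$. Two or more jumps in
$[t-3h,t]$ have probability $O(\eta^2)$ and can be ignored.

\emph{Step 2: no jump.} This case has probability $1-O(\eta)$. The probability
that $k_t\ne k$, or that there is an alarm, is at most
\[
C/n+C(h/\tau)\,\mathrm e^{-L}=O\bigl(n^{\alpha-1}\sqrt{\log n}\,\bigr)=o(\eta).
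\]
By \eqref{comp}, the contribution to the conditional mean of $U^k(t)$ is
$\eta\zeta^k+o(\eta)$, while $U^l(t)=0$ for $l\ne k$.

This argument also shows that $\Exp|U^l(t)|\to0$ uniformly in $t\ge3h$. Hence
$\|S\|=o(n)$, and $\av{|Y|}\to0$ by Lemma~\ref{Ltrack}. One jump has conditional
probability $O(\eta)$ for every history. In the next step we may therefore assume
that $|Y(t-3h)|\le\delta_n$ for some $\delta_n\to0$. Then $|Z-z|/n\to0$ in
probability, uniformly on $[t-3h,t]$.

\emph{Step 3: one jump.} Suppose that the jump is from $k$ to $l$ and occurs at
time $t_0=t-u$. This has density $n^\alpha q_{kl}(1+o(1))$ in $u\in(0,3h)$. Let
$u_*\df L/(nI_{kl}(z^{kl}))$, so that $u_*<h/2$. We show that, for fixed
$u/h\notin\{u_*/h,1\}$, in probability,
\begin{equation}\label{onejump}
z(t)/n\to z^{kl}\ \text{ if }u<u_*,\qquad z(t)/n\to z^l\ \text{ if }u>u_* .
\end{equation}

Let $u<h$. For each $s\in[t_0+\tau,t]$, we have $k_s=k$ and $l_s=l$ with
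probability $1-o(1)$. Put $K(s)\df n\int_{t_0}^sI_{kl}(Z/n)$. By \eqref{LLR} and
Doob's inequality, uniformly in $s\in[t_0,t]$,
\[
\max_{l'\ne k,\ 2\le m\le h/\tau}\Lambda^{l'k}(s-m\tau,s-\tau)=K(s)+o_\Prob(\log n).
\]
Indeed, each ratio has nonpositive drift before $t_0$, and drift at most
$nI_{kl}(Z/n)$ after $t_0$. The value $K(s)$ is attained, up to this error, by
taking $l'=l$ and $s-m\tau$ within $\tau$ of $t_0$.

Fix $\delta>0$. While $K<(1-\delta)L$, we thus have $z/n=z^{kl}+o(1)$ outside a set
of times of measure $o_\Prob(h)$. So $K$ reaches $(1-\delta)L$ at time
$t_0+(1-\delta)u_*+o_\Prob(h)$, unless time $t$ comes first. Since
$K'\ge nI_{kl}(0)$, it exceeds $(1+\delta)L$ within a further time $C\delta h$.
From then on an alarm is present whenever $k_s=k$. Letting $\delta\to0$ proves
\eqref{onejump} for $u<h$.

Now let $u>h$. Then $J\equiv l$ on $[t-h,t]$, and $l_t=l$ with high probability.
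If $k_t\ne l$, then \eqref{LLR} and the choice of $C_0$ give an alarm with high
probability. In either case $\tilde k_t=l$, which completes the proof of
\eqref{onejump}.

By dominated convergence in $u/h$, the contribution of this case to the
conditional mean of $U^l(t)$ is
$n^\alpha q_{kl}u_*(z^{kl}-z^l)+o(\eta)=\eta y^{kl}+o(\eta)$. This proves
\eqref{claim}.

\emph{Step 4: the cost.} Let
$\tilde U(t)\df U^l(t)-\Exp[U^l(t)\mid\cF_{t-3h}]$. Along any arithmetic
progression of step $3h$, its values are bounded martingale differences. Doob's
inequality, integrated over the starting point, gives
$\|\tint\tilde U\|\le C\sqrt h$.

The $\pi$-average of $\sum_lR_ly^{kl}$ over $k$ is $\sR\zeta+y=0$. Hence
\eqref{pois}, \eqref{Sdet} and \eqref{claim} yield
\[
\|S\|\le C\bigl(n^{1-\alpha/2}+n\sqrt h\,\bigr)+o(s_n)=o(s_n),
\]
where we used $\alpha\ge2/3$. By Lemma~\ref{Ltrack}, $\av{|Z-z|}=o(s_n)$. Using
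\eqref{claim} again, and then \eqref{dual}, we obtain
\[
\frac{\fJ^n-n\varrho}{s_n}\longrightarrow
\sC\zeta+\sum_{k\ne l}\pi_kc_l\cdot y^{kl}
=\max_{p\in\cP}\Bigl\{g_b(p)+\sum_{k\ne l}\pi_kf_l(p)\cdot y^{kl}\Bigr\}.
\]
As $z^{kl}$ ranges over $F_k$, the vector $y^{kl}$ ranges over a compact convex
set, because $I_{kl}$ is affine and positive. The expression in braces is affine
in $(y^{kl})$, and concave and continuous in $p$. By the minimax theorem, the
infimum of the right side over the allocations $z^{kl}$ is $\Gamma(b)$.
\end{proof}

\subsection{The regime $1<\alpha<3/2$}
Here $\eta=n^{1-\alpha}$, and we are in the averaged case with
$F^\circ=\{z^\circ\}$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{T1}\,(iii)]
Fix a strict dual solution, and write $z=Z/n$. By \eqref{hoff},
\begin{equation}\label{vertex}
|z-z^\circ|\le C(\Delta(z)+|Y|+\eta).
\end{equation}
Hence $\av{|z-z^\circ|}\to0$ by Lemma~\ref{Lturn}. Also, $z^\circ$ is the unique
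minimizer of $f_\pi\cdot z$ over the polytope $\cZ(x^\circ)$. So the Lipschitz
function $\varphi_p$ vanishes near $\pi$. We claim that
\begin{equation}\label{fastlow}
\Delta(z)+(f_\Pi-f_\pi)\cdot(z-z^\circ)\ge-\varphi_p(\Pi)-C|\Pi-\pi|(|Y|+\eta).
\end{equation}
If $|\Pi-\pi|\le\kappa$ with $\kappa$ small, this follows from \eqref{vertex}.
Otherwise, the left side equals $f_\Pi\cdot(z-z^\circ)+O(\eta)$. By the second
bound in \eqref{hoff}, this is at least $-\varphi_p(\Pi)-C(|Y|+\eta)$. As
$|\Pi-\pi|>\kappa$, \eqref{fastlow} follows.

By Lemmas~\ref{Lfilter} and~\ref{Lturn}, the last term of \eqref{fastlow} has
time average $o(\eta)$. By Lemma~\ref{Locc},
$\av{\varphi_p(\Pi)}=\eta\,\fm(\varphi_p)+o(\eta)$. Lemma~\ref{Lcost} now gives
$\liminf(\fJ^n-n\varrho^\circ)/s_n\ge g-\fm(\varphi_p)$. Take the supremum over
strict dual solutions.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{T1}\,(iii)]
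Let $\mathcal V$ be the convex set of Lipschitz maps $v$ on the probability
simplex that vanish near $\pi$ and take values in
$(1-\delta)(\cZ(x^\circ)-z^\circ)$ for some $\delta>0$. Fix $v\in\mathcal V$. Let
$y$ be the $\fm$-integral of $P\mapsto R_Pv(P)$, and let $\zeta$ attain the minimum
in \eqref{dual}. Use the plan and target
\[
z\df n(z^\circ+\eta\zeta+v(\Pi)),\qquad x\df n(x^\circ+\eta B\zeta).
\]
The plan is feasible after a correction of size $o(s_n)$. To make the feedback well
defined, we update it only at multiples of $n^{-3}$. By \eqref{filter}, this
changes it by $o(s_n)$ in mean.

Apply Lemma~\ref{Ltrack} with $R=R_\Pi$. Then $S$ is the sum of a martingale with
$\|\cdot\|=O(\sqrt n)$, a term with $\|\cdot\|=o(s_n)$, and
\[
n\tint(\lambda_\Pi-R_\Pi z^\circ)-s_n\tint R_\Pi\zeta-n\tint R_\Pi v(\Pi).
\]
We have $\lambda_\pi=R_\pi z^\circ$ and $|v(\Pi)|\le C|\Pi-\pi|$. So
Lemma~\ref{Lfilter} first gives $\|S\|=O(s_n)$, and thus
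$\av{|Z/n-z^\circ|}\to0$. Lemma~\ref{Locc} then applies. Since $R_\pi\zeta+y=0$ and
$\sqrt n=o(s_n)$, we obtain $\|S\|=o(s_n)$, and hence $\av{|Z-z|}=o(s_n)$.

Using $\Exp\,\Pi=\pi$, Lemma~\ref{Locc} and \eqref{dual}, we conclude that
\[
\frac{\fJ^n-n\varrho^\circ}{s_n}\longrightarrow
c_\pi\cdot\zeta+\int c_P\cdot v(P)\,\fm(dP)
=\max_{p\in\cP^\circ}\Bigl\{g^\circ_b(p)+\int f_P(p)\cdot v(P)\,\fm(dP)\Bigr\}.
\]
The expression in braces is affine in $v\in\mathcal V$, and concave and continuous
in $p$ on the compact convex set $\cP^\circ$. By Fan's minimax theorem \cite{Fan},
the infimum over $v$ commutes with the maximum over $p$.

It remains to show that, for fixed $p$, the infimum of the last integral is
$-\fm(\varphi_p)$. It is clearly no smaller. Let $v_\delta(P)$ minimize
$f_P(p)\cdot v+\delta\,v\cdot v$ over $\cZ(x^\circ)-z^\circ$. This is a Euclidean
projection, so it is Lipschitz in $P$. Multiply it by a Lipschitz function with
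values in $[0,1-\delta]$ that vanishes near $\pi$ and equals $1-\delta$ for
$|P-\pi|\ge\delta$. The product lies in $\mathcal V$. The corresponding integrand
lies in $[-\varphi_p,0]$ and converges to $-\varphi_p$ as $\delta\to0$. Dominated
convergence completes the proof.
\end{proof}

\appendix
\section{Proofs of Lemmas \ref{Locc}, \ref{Lturn} and \ref{Lcouple}}\label{SA}

\begin{proof}[Proof of Lemma~\ref{Locc}]
Let $\psi(P)\df\int_0^\infty\varphi(P\mathrm e^{u\cQ})\,du$. The semigroup
contracts the $\ell^1$ distance and converges exponentially. So $\psi$ is Lipschitz
and vanishes near $\pi$.

Between events, $\Pi'=n^\alpha\Pi\cQ+O(n+|X|)$. Therefore, at almost every such
time,
\[
\tfrac d{dt}\psi(\Pi)=-n^\alpha\varphi(\Pi)+O\bigl((n+|X|)|\Pi-\pi|\bigr).
\]
The factor $|\Pi-\pi|$ can be included because the error is zero near $\pi$. The
jumps of $\psi(\Pi)$ have compensator density
\[
\sum_ew_er_e(\Pi)\bigl(\psi(\Phi_e\Pi)-\psi(\Pi)\bigr)
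=n\,\fm(\varphi)+O\bigl(|Z-nz^\circ|+(n+|X|)|\Pi-\pi|\bigr).
\]
Their compensated sum has $\|\cdot\|=O(\sqrt n)$, and $\psi$ is bounded. By
Lemma~\ref{Lfilter} and the hypothesis,
$\|\tint(n^\alpha\varphi(\Pi)-n\,\fm(\varphi))\|=o(n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lturn}]
The first assertion follows from Lemma~\ref{Lcost}, together with
Lemma~\ref{Lfilter} in the averaged case.

Suppose that $\av{|Y|^2}>\kappa$ along a subsequence. Choose horizons $T_n\ge n$ on
which the time average of $\Exp|Y|^2$ exceeds $\kappa$, and on which the time
averages that we have shown to vanish are $o(1)$. Shift time by an independent
uniform variable on $[0,T_n]$. Put
$\zeta^k_n\df\Ind_{\{J=k\}}(Z/n-z^k)/\pi_k$ in the modulated case, and
$\zeta_n\df Z/n-z^\circ$ in the averaged case.

By \eqref{mom}, the shifted processes $Y$ are tight with continuous bounded limits,
and the shifted $\zeta_n$ are tight for the weak topology of $L^2_{\rm loc}(\RR)$.
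Let $(\xi,\zeta)$ be a limit point. By \eqref{pois}, or by Lemma~\ref{Lfilter} in
the averaged case,
\[
\xi'=-\sR\zeta,\qquad B\zeta^k=\xi,\qquad\zeta^k\in T_k(0)\quad\text{a.e.}
\]
Since $\av{\Delta_J}\to0$, we also have
$\sigma^k\cdot\zeta^k-\beta^k\cdot A\zeta^k=0$. The dual solution is strict, so
$\zeta(t)\in T(0)\cap(-T(0))$ for a.e.\ $t$.

As $\zeta$ ranges over this subspace, the pairs $(\sB\zeta,-\sR\zeta)$ form the
kernel of a real matrix $[K_0\ K_1]$. Thus $K_0\xi+K_1\xi'=0$.
Assumption~\ref{A1} says that $K_0+\mathrm i\omega K_1$ is injective for every real
$\omega$, so it has a left inverse that is smooth in $\omega$. Hence the
distributional Fourier transform of the bounded function $\xi$ is zero, and
$\xi=0$. By \eqref{mom}, $|Y|^2$ is uniformly integrable, so this contradicts the
choice of $T_n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lcouple}]
In the modulated case, let $\chi$ be the function in the definition of
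$\Sigma_\alpha$, and put $M^n\df(M+n^{1-\alpha}M^\chi)/s_n$. In the averaged case,
put $M^n\df(X-\tint(n\lambda_\Pi-R_\Pi Z))/s_n$. By \eqref{sur} and
$n^{1-\alpha}=o(s_n)$, we have $\|W^n-M^n\|\to0$ in both cases.

The martingale $M^n$ has jumps of size $o(1)$, and its predictable covariance has
density at most $C(1+|Y|)$. This gives $\|W^n\|\le C$. By the Burkholder
inequality, the oscillation of $M^n$ over an interval of length $3\delta$ has
fourth moment at most $C\delta^2+o(1)$. The largest such oscillation in a unit
interval therefore has mean at most $C\delta^{1/4}+o(1)$. The same bound holds for
a Brownian motion with covariance $\Sigma$.

Now assume $\av{|Y|}\to0$. Since $\Exp|Y(t)-Y(s)|\le C|t-s|$, the averages of
$\Exp|Y(m\delta)|$ over $m$ also tend to $0$. We claim that the predictable
covariance of $M^n$ over the $m$th block tends to $\delta\Sigma$ in $L^1$, on average
over $m$. For the term $M^\chi$ and for the arrivals, this follows from \eqref{pois}
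and Lemma~\ref{Lfilter}. For the departures, use the dynamics of $X$: their
compensator over a block, divided by $n$, differs from that of the arrivals by the
increment of $Y$ and a martingale term of order $n^{-1/2}$.

By the martingale central limit theorem \cite[Theorem~7.1.4]{EK}, a martingale
increment is close in law to $N(0,\delta\Sigma)$ when its jumps are small and its
predictable covariance is close to $\delta\Sigma$ in $L^1$. Its second moment is then
bounded, so it is also close in the $1$-Wasserstein distance. Apply this
conditionally on the scheduler's information at time $m\delta$. The Wasserstein
distance between $N(0,\delta\Sigma)$ and the conditional law of the $m$th increment
of $W^n$ then tends to $0$ in mean, on average over $m$.

Generate the $m$th increment of $W$ from a measurably chosen optimal coupling of
these two laws, and fill in the block with an independent Brownian bridge. The
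conditional law of the block is Wiener measure, which gives the stated independence.
This construction is recursive in $m$, so the policy may depend on earlier blocks.
A unit interval meets $O(1/\delta)$ blocks, and the total error at their endpoints
tends to $0$ for fixed $\delta$. The oscillation bounds complete the proof.
\end{proof}

\end{document}
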